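\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Edge-colouring and minimum degree: a short proof of a Ramsey-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Char, Kawarabayashi, and Picasarri-Arrieta proved that, if the edges of a graph of large enough minimum degree are coloured with $k$ colours, then some induced subgraph is monochromatic and has minimum degree at least $d$. We give a short, self-contained proof, consisting of one first-moment computation and an induction on the sizes of monochromatic cliques. It lowers the bound for two colours from triple exponential to double exponential in $d$. The same argument proves their companion theorem on oriented graphs.
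\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of Char, Kawarabayashi, and Picasarri-Arrieta~\cite{CKP}, which extends Ramsey's theorem from complete graphs to all graphs of large minimum degree. A graph is {\it $k$-edge-coloured} when each of its edges carries one of $k$ colours, with no further constraint, and it is {\it monochromatic} when at most one colour appears. We prove their theorem with the following explicit bound.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
Let $k,d\geq 1$ be integers, and let $G$ be a $k$-edge-coloured graph with
\[
\delta(G)\geq (12k^6d^2)^{(7d)^{kd}}.
\]
Then some induced subgraph of $G$ is monochromatic and has minimum degree at least $d$.
\end{restatable}

The bound obtained in~\cite{CKP} is triple exponential in $d$ for two colours, and is iterated to handle more. Ours is double exponential for every fixed $k$. For $k\geq 2$, complete graphs show that at least an exponential bound is needed~\cite{Erdos}.

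\medskip

Our argument also gives the second theorem of~\cite{CKP}, which concerns orientations. We write $TT_r$ for the transitive tournament on $r$ vertices, and call an oriented graph {\it antidirected} when no vertex has both an in-neighbour and an out-neighbour. Degrees are counted in the underlying graph.

\begin{restatable}{theorem}{orientedthm}
\label{thm:oriented}
Let $r,d\geq 1$ be integers, and let $\vec G$ be an oriented graph with no copy of $TT_r$ and with $\delta(\vec G)\geq (768d^2)^{(7d)^{r-1}}$. Then some induced subdigraph of $\vec G$ is antidirected and has minimum degree at least $d$.
\end{restatable}

As a consequence, we recover the following theorem of Kwan, Letzter, Sudakov, and Tran~\cite{KLST}, first conjectured by Esperet, Kang, and Thomass\'e~\cite{EKT}. For fixed $r\geq 3$, the bound in~\cite{KLST} is better than the one we get.

\begin{corollary}[Kwan {\it et al.}~\cite{KLST}]
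\label{cor:KLST}
For all $r,d\geq 1$, every $K_r$-free graph of large enough minimum degree has an induced bipartite subgraph of minimum degree at least $d$.
\end{corollary}
\begin{proof}
Orient the edges arbitrarily and apply Theorem~\ref{thm:oriented}. Antidirected graphs are bipartite.
\end{proof}

The proof in~\cite{CKP}, the only earlier one we know of, starts from Corollary~\ref{cor:KLST}, which is itself proved by random sampling in triangle-free graphs and a reduction to that case. Together with Ramsey's theorem, this reduces the problem to bipartite graphs. A lemma of K\"uhn and Osthus~\cite{KO}, proved with Chernoff's inequality, then makes the bipartite graph unbalanced with bounded degrees on the large side, and one more random sample makes it monochromatic. Versions of Corollary~\ref{cor:KLST} with sharper bounds are now known for triangle-free and other locally sparse graphs~\cite{Martinsson,KLW}, but they do not address colours. We use none of these results.

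Instead, we take a single random sample that does all of this work at once. Its design comes from the triangle-free argument of~\cite{KLST}, in the streamlined form due to Glock~\cite{Glock}: pass to a degenerate subgraph, let one side consist of the sampled vertices with no earlier sampled neighbour, and take the other side among the vertices with a prescribed number of sampled neighbours. Keeping a vertex only when its sampled neighbours all have the right colour is an idea from~\cite{CKP}. Our induction is that of Erd\H{o}s and Szekeres~\cite{ES}; an induction on the clique number also appears in~\cite{KLST}.

We add two observations. First, triangle-freeness is unnecessary. If neighbourhoods have bounded chromatic number, which the induction provides, then a pigeonhole argument on both ends of each edge supplies the same independence properties, and selects the colour as well. Second, in a graph of degeneracy $D$, we sample with probability well below the value $1/D$ used in~\cite{KLST,Glock}. A union bound then excludes all unwanted neighbours, whatever their colour.

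\medskip

Section~\ref{sec:preliminaries} fixes the notation and recalls two folklore facts. Both theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{General notation}

Graphs are finite, simple, and have at least one vertex. We write $N(v)$ and $\deg(v)$ for the neighbourhood and the degree of a vertex $v$, and $e(U)$ for the number of edges with both ends in a set $U$. The parts of a partition may be empty. A graph is {\it $D$-degenerate} if each of its induced subgraphs has a vertex of degree at most $D$.

\subsection{Basic properties}

\begin{proposition}
\label{prop:degenerate}
The vertices of a $D$-degenerate graph of order $n$ can be ordered so that each has at most $D$ earlier neighbours. Hence the graph has at most $Dn$ edges, and its vertex set can be partitioned into $D+1$ independent sets.
\end{proposition}
\begin{proof}
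Put a vertex of degree at most $D$ last, and order the others by induction. For the partition, colour greedily in this order.
\end{proof}

\begin{proposition}
\label{prop:core}
A graph of order $n$ with more than $(d-1)n$ edges has an induced subgraph of minimum degree at least $d$.
\end{proposition}
\begin{proof}
Otherwise it is $(d-1)$-degenerate, which contradicts Proposition~\ref{prop:degenerate}.
\end{proof}

\section{Monochromatic induced subgraphs of large minimum degree}
\label{sec:proofs}

Both theorems follow from the next lemma.

\begin{lemma}
\label{lem:key}
Let $c,d\geq 1$ be integers, and let $G$ be a graph with $\delta(G)\geq D=(12c^6d^2)^d$. Suppose that, for each vertex $v$, we are given a partition of $N(v)$ into independent sets $N_1(v),\dots,N_c(v)$. Then there are an index $i$ and an induced bipartite subgraph $H$ with $\delta(H)\geq d$ such that $N_H(v)\subseteq N_i(v)$ for all vertices $v$ on one side of $H$.
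\end{lemma}
\begin{proof}
Passing to an induced subgraph and restricting the partitions, we may assume that every proper induced subgraph of $G$ has a vertex of degree less than $D$. Since deleting one vertex lowers degrees by at most one, $G$ is then $D$-degenerate. Let $n=|V(G)|$, and order the vertices as in Proposition~\ref{prop:degenerate}. Put $a=c^2$ and $m=D/a$, an integer larger than $d$.

Say that a neighbour $x$ of $v$ has {\it type} $(i,j)$ at $v$ if $x\in N_i(v)$ and $v\in N_j(x)$. There are $a$ types, so each vertex has $m$ neighbours of a common type. Hence there are a type $(i,j)$ and a set $A$ of at least $n/a$ vertices such that each $v\in A$ has a set $S_v$ of exactly $m$ neighbours of type $(i,j)$. These sets have two properties.
\begin{enumerate}
\item[(a)] Each $S_v$ is independent, because $S_v\subseteq N_i(v)$.
\item[(b)] If $u,v\in A$ are adjacent, then $S_u\cap S_v=\emptyset$. Indeed, if $x\in S_u\cap S_v$, then $u$ and $v$ both lie in the independent set $N_j(x)$.
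\end{enumerate}

Let $q=1/(2aD)$, and define $p>0$ by $\binom{m}{d}p^d=q$. We have $(mp/d)^d\leq q<1/D=(12a^3d^2)^{-d}$, and so
\begin{equation}
\label{eq:p}
p<\frac{1}{12a^3dm}=\frac{q}{6ad}.
\end{equation}
Form a random set $W$ by taking each vertex of $G$ independently with probability $p$. Let $X$ consist of the vertices of $W$ that have no earlier neighbour in $W$. Then $X$ is independent and $\EE|X|\leq pn$.

Say that $v\in A$ {\it selects} a $d$-element set $S\subseteq S_v$ if $S\subseteq W$, and no vertex of $W\setminus S$ is a neighbour of $v$ or an earlier neighbour of a vertex of $S$. In that case $S\subseteq X$ by~(a), so
\begin{equation}
\label{eq:trace}
N(v)\cap X=S.
\end{equation}
In particular, $v$ selects at most one set. Let $Y$ be the set of vertices of $A$ that select one.

For $v$ to select $S$, the set $W$ has to contain $S$ and avoid at most $\deg(v)+dD$ other vertices. By the union bound, this has probability at least $p^d\big(1-p(\deg(v)+dD)\big)$. We sum over the $\binom md$ sets $S$ and over $v\in A$. As the degrees of $G$ add up to at most $2Dn$, we get
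\[
\EE|Y|\;\geq\; q\sum_{v\in A}\big(1-p(\deg(v)+dD)\big)\;\geq\; qn\Big(\frac1a-(d+2)Dp\Big).
\]
On the other hand, $v\in Y$ implies $|W\cap S_v|\geq d$, an event of probability at most $\binom md p^d=q$. By~(b), these events are independent for the two ends of any edge inside $A$. Thus $\EE\, e(Y)\leq Dnq^2$. Using $Dq=1/(2a)$ and then~\eqref{eq:p}, we obtain
\[
\EE\big(|Y|-e(Y)-d|X|\big)\;\geq\; n\Big(\frac qa-\frac{(d+2)p}{2a}-\frac{q}{2a}-dp\Big)\;\geq\; n\Big(\frac{q}{2a}-3dp\Big)\;>\;0.
\]

Fix an outcome with $|Y|-e(Y)>d|X|$. Deleting one end of each edge inside $Y$ leaves an independent set $Y'$ with $|Y'|>d|X|$. By~\eqref{eq:trace}, each $v\in Y'$ has exactly $d$ neighbours in $X$, all of them in $N_i(v)$; in particular $v\notin X$, as $X$ is independent. So $G[X\cup Y']$ is bipartite with sides $X$ and $Y'$, and it has $d|Y'|>(d-1)(|X|+|Y'|)$ edges. Proposition~\ref{prop:core}, applied to this graph, gives $H$.
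\end{proof}

It remains to produce the partitions, which we do by induction. Given $k$ and $d$, let
\[
D_0=1 \qquad\text{and}\qquad D_t=\big(12(kD_{t-1})^6d^2\big)^d \quad\text{for } t\geq 1.
\]
Thus $D_t$ is the threshold of Lemma~\ref{lem:key} for $c=kD_{t-1}$. Since $d+6d(7d)^{t-1}\leq (7d)^t$ for $t\geq 1$, induction gives
\begin{equation}
\label{eq:D}
D_t\leq (12k^6d^2)^{(7d)^t}.
\end{equation}

\mainthm*
\begin{proof}
Call a $k$-edge-coloured graph {\it bad} if none of its monochromatic induced subgraphs has minimum degree at least $d$. Induced subgraphs of bad graphs are bad. Let $w(G)$ be the sum, over all colours $\alpha$, of the largest order of a clique of $G$ whose edges all have colour $\alpha$. A bad graph has no monochromatic $K_{d+1}$, so it satisfies $w(G)\leq kd$. By~\eqref{eq:D}, it is therefore enough to prove that
\begin{center}
every bad graph $G$ with $w(G)\leq t$ has $\delta(G)<D_t$.
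\end{center}
This is vacuous for $t=0$, so let $t\geq 1$ and assume it for $t-1$.

Take a vertex $v$ and a colour $\alpha$, and let $U$ be the set of vertices joined to $v$ in colour $\alpha$. Every clique of colour $\alpha$ in $U$ is extended by $v$. Hence every nonempty $U'\subseteq U$ satisfies $w(G[U'])\leq t-1$, and so $\delta(G[U'])<D_{t-1}$ by induction. By Proposition~\ref{prop:degenerate}, $U$ can be partitioned into $D_{t-1}$ independent sets $N_{\alpha,s}(v)$, where $1\leq s\leq D_{t-1}$.

Every neighbourhood is now partitioned into $kD_{t-1}$ independent sets, indexed by the pairs $(\alpha,s)$. If $\delta(G)\geq D_t$, then Lemma~\ref{lem:key} gives one pair $(\alpha,s)$ and an induced subgraph $H$ with $\delta(H)\geq d$, each edge of which joins some vertex $v$ to $N_{\alpha,s}(v)$. All edges of $H$ then have colour $\alpha$, which is impossible since $G$ is bad.
\end{proof}

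For oriented graphs, the two directions play the role of the colours.

\orientedthm*
\begin{proof}
Define $D_t$ with $k=2$. Suppose that $\vec G$ has no induced antidirected subdigraph of minimum degree at least $d$, and no copy of $TT_{t+1}$. We show by induction on $t$ that $\delta(\vec G)<D_t$; by~\eqref{eq:D}, the case $t=r-1$ proves the theorem.

The case $t=0$ is vacuous. For $t\geq 1$, neither the out-neighbourhood nor the in-neighbourhood of a vertex $v$ contains $TT_t$. By induction and Proposition~\ref{prop:degenerate}, they can be partitioned into independent sets $N_{+,s}(v)$ and $N_{-,s}(v)$ respectively, where $1\leq s\leq D_{t-1}$. If $\delta(\vec G)\geq D_t$, then Lemma~\ref{lem:key} gives an induced bipartite subdigraph of minimum degree at least $d$ whose arcs all leave the same side. It is antidirected, a contradiction.
\end{proof}

\end{document}
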